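\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\Yreg}{Y_{\mathrm{nons}}}
\newcommand{\Ysing}{Y_{\mathrm{sing}}}

\title{Stein complements and the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
H\"oring and Peternell showed that a smooth hypersurface with Stein complement
in a compact K\"ahler manifold has pseudoeffective normal bundle. We give a
one-page proof, which constructs the required singular metric from a single
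function on the complement by means of the maximum principle. The K\"ahler
assumption is not needed, and the argument extends to singular hypersurfaces.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Let $Y$ be a smooth hypersurface in a compact complex manifold $X$. If $Y$ is
ample, then $X \setminus Y$ is Stein. The converse fails, but H\"oring and
Peternell proved that some positivity survives:

\begin{theorem} \label{thm:HP} \cite[Thm.1.6]{HP24}
Suppose that $Y$ is a smooth hypersurface in a compact K\"ahler manifold $X$,
and that $X \setminus Y$ is Stein. Then $N_{Y/X}$ is pseudoeffective.
\end{theorem}

If a holomorphic function on $X \setminus Y$ has a pole of order $m$ along $Y$,
its leading coefficient is a non-zero section of $N_{Y/X}^{\otimes m}$ and there
is nothing more to prove. The difficulty lies in essential singularities.

The proof in \cite{HP24} excludes them by contradiction. If $N_{Y/X}$ is not
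pseudoeffective, Yang's partial converse to the Andreotti--Grauert theorem
\cite{Yan19} gives a metric on $N^*_{Y/X}$ whose curvature has a positive
eigenvalue at every point. By a comparison theorem of Kosarew and Peternell
\cite{KP90}, all holomorphic functions on $X \setminus Y$ are then meromorphic
on $X$. The embedding theorem for Stein manifolds and Moishezon's theorem make
$X$ projective and $X \setminus Y$ affine, so $N_{Y/X}$ is big by a consequence
of Goodman's theorem \cite[Prop.4.2]{GW20}. One could shorten this by examining
the Levi form of a tubular neighbourhood of $Y$. Even then one would depend on
Yang's theorem, hence on the duality between pseudoeffective classes and
Gauduchon metrics and on the solution of an elliptic equation.

The proof given here uses none of these results.

\subsection{General Stein complements}

We say that a function on $X \setminus Y$ is \emph{unbounded above near $Y$} if
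it is unbounded above on $W \setminus Y$ for every neighbourhood $W$ of $Y$.
Theorem \ref{thm:HP} follows at once from a statement that only concerns a
neighbourhood of $Y$:

\begin{theorem} \label{thm:main}
Let $X$ be a complex manifold, and let $Y \subset X$ be a compact connected
smooth hypersurface. Assume that some plurisubharmonic function $\varphi$ on
$X \setminus Y$ is unbounded above near $Y$. Then $N_{Y/X}$ is pseudoeffective.
\end{theorem}

The sets $\{\varphi \geq j\}$ shrink towards $Y$ as $j \to \infty$. We magnify
them in the normal direction until they have size one, and obtain in the limit a
compact set $K \subset N_{Y/X}$. The metric we want is the one whose unit disc in
each fibre is the smallest disc around the origin containing the fibre of $K$.
One application of the maximum principle shows that its curvature is
semipositive.

In \cite{HP24} the hypersurface is assumed smooth for the sake of the comparison
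theorem. A second application of the maximum principle removes this assumption:

\begin{theorem} \label{thm:singular}
Let $X$ be a complex manifold, and let $Y \subset X$ be a compact irreducible
hypersurface. Assume that some plurisubharmonic function on $X \setminus Y$ is
unbounded above near $Y$; this holds if $X \setminus Y$ is Stein. Then
$\nu^* \sO_X(Y)$ is pseudoeffective for every desingularisation
$\nu: \tilde Y \to Y$.
\end{theorem}

The ingredients of the construction are classical. That the logarithm of the
fibrewise radius of a pseudoconcave set is subharmonic goes back to Hartogs
\cite{Har06} and Oka \cite{Oka34}; see also S{\l}odkowski \cite{Slo81}. Our
Lemma \ref{lem:key} adapts the usual proof by analytic discs (compare
\cite[Thm.2.6.7]{Hor90}) to a limit of such sets. Dilating the normal direction
is the idea behind the deformation to the normal cone and the tangent currents
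of Dinh and Sibony \cite{DS18}. We are not aware of an earlier use of these
ideas for Theorem \ref{thm:HP}. For the function theory of $X \setminus Y$ when
$Y$ is assumed to be nef or to have topologically trivial normal bundle, see
\cite{Ohs07, Koi20, Fek25}.

\subsection{Canonical extensions}

A K\"ahler class on a connected compact K\"ahler manifold $M$ determines an
extension $0 \to \sO_M \to V \to T_M \to 0$. The manifold
$Z_M := \PP(V) \setminus \PP(T_M)$ is the canonical extension studied by Greb
and Wong \cite{GW20}. It is expected to be Stein exactly when $T_M$ is nef; the
case of projective surfaces was recently completed in \cite{DH26}. By
\cite[Cor.1.7]{HP24}, if $Z_M$ is Stein, then $T_M$ is pseudoeffective, that is,
$\sO_{\PP(T_M)}(1)$ is pseudoeffective. Much less suffices:

\begin{corollary} \label{cor:extension}
If $Z_M$ carries a non-constant holomorphic or plurisubharmonic function, then
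$T_M$ is pseudoeffective.
\end{corollary}

\section{Preliminaries}

Hypersurfaces are reduced. We write psh for plurisubharmonic, and allow psh
functions to be identically $-\infty$. A psh function on a connected manifold is
either identically $-\infty$ or locally integrable.

\begin{definition} \label{def:psef} \cite{Dem92}
A holomorphic line bundle on a connected compact complex manifold is
\emph{pseudoeffective} if it has a singular hermitian metric with semipositive
curvature. Explicitly, to each local holomorphic frame $e$ is attached a locally
integrable psh function $u_e = -\log \|e\|$, its weight, and
\begin{equation} \label{eq:transition}
u_{ge} = u_e - \log |g|
\end{equation}
for every nowhere vanishing holomorphic function $g$.
\end{definition}

On projective manifolds this agrees with the algebraic notion. By connectedness,
psh functions $u_e$ satisfying \eqref{eq:transition} are all locally integrable
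as soon as one of them is finite at one point.

We use the textbook test for subharmonicity \cite[Thm.1.6.3]{Hor90} in the
following form.

\begin{lemma} \label{lem:test}
Let $u: \Omega \to [-\infty, \infty)$ be upper semicontinuous on an open set
$\Omega \subset \C^d$. Assume that for every disc
$\{z + ta : |t| \leq 1\} \subset \Omega$ with $u(z) > -\infty$, and for every
polynomial $p \in \C[t]$ with $p(0)=0$, there is a $\theta$ with $|\theta| = 1$
and
$$
u(z + \theta a) \geq u(z) + \re p(\theta).
$$
Then $u$ is psh.
\end{lemma}

\begin{proof}
Fix such a disc, a number $\delta > 0$, and a continuous function $h$ on the
unit circle with $h(t) \geq u(z+ta)$. Choose a polynomial $q$ with
$h \leq \re q \leq h + \delta$ on the circle. The assumption for $p = q - q(0)$
gives $u(z) \leq \re q(0)$, which is at most $\delta$ plus the mean value of
$h$. Taking the infimum over $h$ and $\delta$ yields the submean inequality.
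\end{proof}

\section{General Stein complements}

\subsection{The smooth case}

The construction of the metric makes sense for any compact hypersurface.

\begin{setup} \label{setup}
Let $Y$ be a compact hypersurface in a complex manifold $X$, and let $\varphi$
be a psh function on $X \setminus Y$ that is unbounded above near $Y$. Let $L$
be the total space of $\sO_X(Y)$, and let $s$ be the section with divisor $Y$.
Fix a smooth hermitian metric $|\cdot|$ on $L$ and a compact neighbourhood $W$
of $Y$. For $j \in \N$ set
$$
A_j := \{ x \in W \setminus Y : \varphi(x) \geq j \}, \qquad
\varepsilon_j := \sup_{A_j} |s|.
$$
The set $A_j$ is not empty, so $\varepsilon_j > 0$. For each $\delta>0$ the
function $\varphi$ is bounded above on the compact set
$W \cap \{|s| \geq \delta\}$, so $\varepsilon_j \to 0$. Let $K \subset L$ be the
set of all limits
$$
\lim_{k \to \infty} \frac{s(x_k)}{\varepsilon_{j_k}}, \qquad
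\text{where } j_k \to \infty \text{ and } x_k \in A_{j_k}.
$$
In other words,
$K = \bigcap_m \overline{\bigcup_{j \geq m} \varepsilon_j^{-1} s(A_j)}$. All
these vectors lie in the closed unit disc bundle over $W$, which is compact.
Hence $K$ is compact. Since $|s(x_k)| \leq \varepsilon_{j_k} \to 0$, we have
$K \subset L|_Y$. Choosing $x_j \in A_j$ with $|s(x_j)|/\varepsilon_j \to 1$ and
passing to a subsequence, we see that \emph{$K$ contains a non-zero vector}.

For a local holomorphic frame $e$ of $L$ and a point $y \in Y$ in its domain, set
$$
u_e(y) := \sup \{ \log |\xi| : \xi \in \C, \ \xi \, e(y) \in K \}
\in [-\infty, \infty),
$$
where $\sup \emptyset = -\infty$. Because $K$ is compact, $u_e$ is upper
semicontinuous and the supremum is attained whenever it is finite. The rule
\eqref{eq:transition} is immediate from the definition.
\end{setup}

\begin{lemma} \label{lem:key}
In Setup \ref{setup}, the functions $u_e$ are psh on the smooth locus $\Yreg$.
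\end{lemma}

\begin{proof}
The statement is local, and by \eqref{eq:transition} it does not depend on the
frame. We may thus work in a chart $U = \Omega \times \{|w| < r\} \subset W$
with coordinates $(z,w)$, and with a frame $e$ such that $s = w\,e$. We identify
$Y \cap U$ with $\Omega$ and check the condition of Lemma \ref{lem:test}.

Let $z$, $a$ and $p$ be as in that lemma. Choose $\xi$ with
$\xi\, e(z,0) \in K$ and $\log |\xi| = u_e(z)$. By the definition of $K$ there
are $j_k \to \infty$ and $(z_k, w_k) \in A_{j_k}$ such that
$$
z_k \to z, \qquad 0 \neq w_k \to 0, \qquad w_k/\varepsilon_{j_k} \to \xi.
$$
For large $k$ the holomorphic disc
$$
\gamma_k(t) := \big( z_k + ta, \ w_k \exp p(t) \big), \qquad |t| \leq 1,
$$
lies in $U \setminus Y$, and its centre is $(z_k, w_k)$. The maximum principle
for $\varphi \circ \gamma_k$ gives a point $\theta_k$ on the unit circle with
$$
\varphi(\gamma_k(\theta_k)) \geq \varphi(z_k, w_k) \geq j_k,
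\qquad \text{that is,} \qquad \gamma_k(\theta_k) \in A_{j_k}.
$$
After passing to a subsequence we have $\theta_k \to \theta$, and then
$$
\frac{s(\gamma_k(\theta_k))}{\varepsilon_{j_k}}
= \frac{w_k}{\varepsilon_{j_k}} \exp(p(\theta_k)) \, e(\gamma_k(\theta_k))
\ \longrightarrow \ \xi \exp(p(\theta)) \, e(z + \theta a, 0).
$$
This limit belongs to $K$, so $u_e(z+\theta a) \geq u_e(z) + \re p(\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $u_e$ satisfy \eqref{eq:transition} and are psh by Lemma
\ref{lem:key}. As $K$ contains a non-zero vector, they are finite at some point
of $Y$. Hence $L|_Y \simeq N_{Y/X}$ is pseudoeffective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:HP}]
Let $Y_0$ be a connected component of $Y$, and take a sequence in
$X \setminus Y$ converging to a point of $Y_0$. Since $X \setminus Y$ is
holomorphically convex, some $f \in \sO(X \setminus Y)$ is unbounded on this
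sequence. Apply Theorem \ref{thm:main} to $\varphi = |f|$ on a neighbourhood of
$Y_0$ that meets no other component.
\end{proof}

\subsection{The singular case}

The only new point is that the non-zero vectors of $K$ might all lie over the
singular locus $\Ysing$. This does not happen:

\begin{lemma} \label{lem:singular}
In Setup \ref{setup}, the set $K$ contains a non-zero vector over $\Yreg$.
\end{lemma}

\begin{proof}
Let $\xi\, e(y) \in K$ with $\xi \neq 0$; we may assume that $y \in \Ysing$.
Identify a small neighbourhood $U \subset W$ of $y$ with an open subset of
$\C^n$ so that $y=0$, and write $s = w\,e$ with $w \in \sO(U)$. Since
$\dim \Ysing \leq n-2$, a general two-dimensional linear subspace of $\C^n$
contains a closed ball $B \subset U$ centred at $0$ with
$B \cap \Ysing = \{0\}$.

Choose $j_k \to \infty$ and $x_k \in A_{j_k}$ with $x_k \to 0$ and
$w(x_k)/\varepsilon_{j_k} \to \xi$. For large $k$ we have $x_k + B \subset U$,
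and
$$
C_k := \{ x \in x_k + B : w(x) = w(x_k) \}
$$
is a compact subset of $U \setminus Y$ containing $x_k$. Among the points where
$\varphi|_{C_k}$ attains its maximum, let $x_k'$ be one farthest from $x_k$.

We claim that $x_k' \in x_k + \partial B$. Otherwise, near $x_k'$ the set $C_k$
is the zero set of one holomorphic function of two variables, so it contains a
non-constant holomorphic disc centred at $x_k'$. By the maximum principle
$\varphi$ is constant on this disc, and the distance from $x_k$ is not maximal
at its centre. This contradicts the choice of $x_k'$.

Now $x_k' \in A_{j_k}$ and $w(x_k') = w(x_k)$. A subsequence of $(x_k')$
converges to a point $y' \in \partial B$, and therefore $\xi\, e(y') \in K$. In
particular $y' \in Y \cap \partial B \subset \Yreg$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:singular}]
If $X \setminus Y$ is Stein, we obtain $\varphi = |f|$ as in the proof of
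Theorem \ref{thm:HP}. Since $Y$ is irreducible, $\Yreg$ is connected. By Lemmas
\ref{lem:key} and \ref{lem:singular} the functions $u_e$ are thus psh and
locally integrable on $\Yreg$. They are locally bounded above on all of $Y$.

A psh function on the complement of a nowhere dense analytic subset of a
manifold, if it is locally bounded above near that subset, has a unique psh
extension \cite[Ch.I, Thm.5.24]{Dem}. So the functions $u_e \circ \nu$ extend
from $\nu^{-1}(\Yreg)$ across $\nu^{-1}(\Ysing)$. By uniqueness the extensions
satisfy \eqref{eq:transition}, so they are the weights of a singular metric on
$\nu^* \sO_X(Y)$ with semipositive curvature.
\end{proof}

\subsection{An example}

For a function with a pole, the construction recovers the leading coefficient.

\begin{example}
Let $X$ be compact and $Y$ smooth and connected. Take $W = X$ and
$\varphi = |\tau/s^m|$, where $m \geq 1$ and $\tau \in H^0(X, \sO_X(mY))$ does
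not vanish identically on $Y$. Set $c := \max_Y |\tau|$. Then $A_j$ is defined
by $0 < j |s|^m \leq |\tau|$, so $j \varepsilon_j^m \to c$, and the fibre of $K$
over $y \in Y$ is the disc $\{v : c\,|v|^m \leq |\tau(y)|\}$. Up to a constant
factor, our metric is the one defined by the section $\tau|_Y$ of
$N_{Y/X}^{\otimes m}$.
\end{example}

\section{The canonical extension}

\begin{proof}[Proof of Corollary \ref{cor:extension}]
The modulus of a non-constant holomorphic function on $Z_M$ is a non-constant
psh function, so let $\varphi$ be non-constant and psh on $Z_M$. If $\varphi$
were bounded above near $\PP(T_M)$, it would extend to a psh function on the
connected compact manifold $\PP(V)$ by the extension theorem quoted above, and
hence be constant. Thus Theorem \ref{thm:main} applies to
$\PP(T_M) \subset \PP(V)$, whose normal bundle is $\sO_{\PP(T_M)}(1)$.
\end{proof}

\end{document}
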